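\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}

\title{How many states does random dynamics need to reproduce quantum mechanics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nielsen and Nagao suggested that a positive weight on histories, coupled to a fast clock, could reproduce interference and weak values. We construct such weights, local in time, and find how many states per time they need for accuracy $\eps$. The double slit needs only $\eps^{-o(1)}$ states. A $d$-level system with real action needs at most $\eps^{-(d-3/2)-o(1)}$, which is fewer than the $\eps^{-(d-1)}$ used by storing the state vector. For long histories the exponent $d-3/2$ is optimal. For a complex action the optimal exponent is $d-1$.
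\end{abstract}

\noindent Keywords: random dynamics, weak value, complex action, hidden variables

\noindent PACS: 03.65.Ta, 03.65.Vf, 02.50.-r

\section{Introduction}

Random dynamics tries to obtain laws of nature from a framework that assumes very little. Nielsen and Nagao \cite{NN} applied this idea to quantum mechanics. They start from a positive weight $P[q]=\exp(S_P[q]/\hbar)$ on histories, which may depend on the future as well as the past. They compare its averages with the weak value \cite{AAV}
\begin{equation}
O_w(t)=\frac{\langle f|A_T\cdots A_{t+1}\,O\,A_t\cdots A_1|i\rangle}{z},
\qquad z=\langle f|A_T\cdots A_1|i\rangle .
\end{equation}
Here $A_t$ is the evolution during step $t$. It is unitary for a real action and need not be unitary for a complex one. Their proposal is that a rapidly running clock supplies the missing phase, so that two tracks with relative delay $\Delta$ get the total weight $\cos^2(\Delta/2)$. They leave this calculation unfinished.

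One positive model is always available: the state vector itself can serve as the classical variable \cite{BB}. After discretization, this gives accuracy $\eps$ with $O(\eps^{-(d-1)})$ states in dimension $d$, as we recall in section 3. We know of no better earlier bound for arbitrary sequences of steps. Montina \cite{M1} proved that exact Markov models need all $2d-2$ continuous parameters of the state vector. He suggested that giving up causality might reduce this number \cite{M2}.

Other results show that positivity has a price, but do not determine it as a function of $\eps$. No finite memory simulates a qubit for arbitrarily long times \cite{GH}. Nonnegative tensor trains and hidden Markov models can require many more states than their quantum counterparts \cite{Gl,FLW}. For a single preparation and measurement, two bits and shared randomness simulate a qubit \cite{TB}. For $d\ge4$ bounded messages do not suffice \cite{dG}, although messages of finite mean length do \cite{CSB}. Positive representations on complexified configuration spaces \cite{We,Sa} address a different problem, since they impose neither locality in time nor a finite state space.

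The main point of this paper is that \emph{two tracks compared by a clock reproduce every unitary evolution, and for long histories they do so with the smallest possible power of $1/\eps$.} This power is strictly smaller than the one obtained by storing the state vector.

Several ingredients have earlier sources. Repeated doubling of an angle is the device of Ben-Tal and Nemirovski \cite{BN}. Telescoping sums of nonnegative estimators occur in Bernoulli factories \cite{NP}. Our tracks are modelled on Gaussian beams \cite{Ra}, and their delay is a Pancharatnam phase \cite{Pa}. The lower bound for real actions uses large representation dimensions in the manner of Gowers \cite{Go}.

Section 2 formulates the model and states the theorem. Section 3 gives some simple positive actions. Section 4 introduces the clock and the two tracks. Section 5 proves the lower bounds. Section 6 obtains the weak value as an ordinary average, and section 7 contains the discussion.

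\section{Formulation of a general positive action}

We fix $d\ge2$, $T\ge2$ and unit vectors $|i\rangle,|f\rangle\in\C^d$. Constants may depend on $d$, $T$ and auxiliary fixed parameters, but never on $\eps$. A \emph{model with $M$ states} consists of the following.

\begin{itemize}
\item {\bf Histories.} A history is $q=(q_1,\dots,q_{T-1})$, where each $q_t$ takes at most $M$ values. Every variable is counted in $q_t$, including all clocks.
\item {\bf Weights.} There are bounded Borel functions $w_t\ge0$, and
\begin{equation}
e^{S_P[q]/\hbar}=\prod_{t=1}^T w_t(q_{t-1},q_t;A_t),
\qquad Z(A_1,\dots,A_T)=\sum_q e^{S_P[q]/\hbar}.
\end{equation}
The arguments $q_0$ and $q_T$ are absent. Thus $S_P$ is real and local in time, and the applied fields $A_t$ enter only at their own time. The $w_t$ need not be transition probabilities, so the future can influence the past. Zero weights can be replaced by arbitrarily small positive ones.
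\item {\bf Accuracy.} The model has accuracy $\eps$ if $\bigl|Z-|z|^2\bigr|\le\eps$ for all allowed sequences of steps.
\end{itemize}

The target $|z|^2$ is the one that the weak value calls for. Under $A_t\to(1+gO)A_t$, the derivative of $\log|z|^2$ at $g=0$ is $2\,\mathrm{Re}\,O_w(t)$. For differentiable weights, the derivative of $\log Z$ is the ordinary average of $\partial_gS_P/\hbar$. These agree for all matrices $O$ and all $t$ when $Z$ is a constant multiple of $|z|^2$.

We consider three classes of steps.

\medskip\noindent
0.) {\bf Double slit.} Here $A_t=\mathrm{diag}(1,e^{\ii\theta_t})$ and $|i\rangle=|f\rangle=(1,1)/\sqrt2$. Then $|z|^2=\cos^2(\Delta/2)$ with $\Delta=\sum_t\theta_t$.

\medskip\noindent
1.) {\bf Real action.} The steps are arbitrary unitaries $U_t\in U(d)$.

\medskip\noindent
2.) {\bf Complex action.} The steps are arbitrary matrices with $\|A_t\|\le1$. Every non-normal Hamiltonian is covered after rescaling the steps, which does not change weak values.

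\medskip
Let $M_0,M_1,M_2$ be the least numbers of states that give accuracy $\eps$ in these classes.

\begin{theorem}\label{main}
There are constants $c,C>0$ such that, as $\eps\to0$,
\begin{align}
M_0&\le\eps^{-o(1)},\label{r0}\\
c\,\eps^{-(d-3/2)+7d/T}\le M_1&\le\eps^{-(d-3/2)-o(1)},\label{r1}\\
c\,\eps^{-(d-1)+7d/T}\le M_2&\le C\eps^{-(d-1)}.\label{r2}
\end{align}
\end{theorem}

As $T$ grows, the optimal exponents therefore tend to $0$, $d-3/2$ and $d-1$. For a qubit with real action, the count falls from $\eps^{-1}$ to $\eps^{-1/2-o(1)}$.

Some terminology will shorten the proofs. A bounded family $F_\eps$ of functions of the steps has \emph{cost $\kappa$} if, for every $\gamma>0$, models with $O(\eps^{-\kappa-\gamma})$ states approximate it uniformly within $O(\eps)$. A disjoint union of state spaces adds two functions, and a Cartesian product multiplies them. Hence a sum has the larger of the two costs, and a product has their sum. A fixed function of cost $0$ can be approximated within any fixed power of $\eps$ using $O(\eps^{-\gamma})$ states.

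\section{Simple positive actions}

\subsection{Storing the state vector}

We first prove the upper bound in (\ref{r2}), by a standard argument. Take rank-one projectors $\Pi_q$ such that every ray lies within angle $h$ of one of them. This needs $O(h^{-(2d-2)})$ projectors. For Hermitian $B$ with $\|B\|\le1$ we have
\[
\max_q\mathrm{tr}\,B\Pi_q\ge\lambda_{\max}(B)-2h^2 .
\]
By the separation theorem, every rank-one projector is within $2h^2$ of the convex hull of the $\Pi_q$ in trace norm.

Round the steps to a finite $h^2$-net of contractions. For each $A$ in this net, choose $w(q,q';A)\ge0$ with $\sum_{q'}w\le1$ and
\[
\Bigl\|\sum_{q'}w(q,q';A)\Pi_{q'}-A\Pi_qA^\dagger\Bigr\|_1\le2h^2 .
\]
Treat $A_1|i\rangle\langle i|A_1^\dagger$ in the same way, and let the last weight be $\langle f|A_T\Pi_qA_T^\dagger|f\rangle$. The map $X\mapsto AXA^\dagger$ contracts the trace norm, so the errors add up to $O(h^2)$. Taking $h$ of order $\sqrt\eps$ gives the bound.

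\subsection{Functions that cost almost nothing}

Smooth integrals over paths can be replaced by finite sums without losing positivity.

\begin{lemma}\label{cub}
Let $X$ be a compact smooth manifold of dimension $D$ with a probability measure $dx$. For $p\ge1$ and $0<\rho<1$ there is a probability measure $\mu$ with $O(\rho^{-D})$ atoms such that, for all $J\in C^p(X^{T-1})$,
\[
\Bigl|\int J\,d\mu^{\otimes(T-1)}-\int J\,dx^{\otimes(T-1)}\Bigr|\le C_p\,\rho^p\|J\|_{C^p}.
\]
\end{lemma}

\begin{proof}
Partition $X$ into $O(\rho^{-D})$ cells of diameter $O(\rho)$, each inside a chart of a fixed finite atlas. On each cell, Carath\'eodory's theorem gives a positive measure with boundedly many atoms that has the same moments of degree less than $p$. Apply Taylor's formula in one variable at a time.
\end{proof}

Let $\mathsf G$ be $U(1)$ or $U(d)$, and put $U=U_T\cdots U_1$. For a smooth probability density $k$ on $\mathsf G$ that is invariant under conjugation, define $(\mathcal C\varphi)(x)=\int k(y)\varphi(yx)\,dy$.

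\begin{lemma}\label{free}
The following functions of $U$ have cost $0$.
\begin{enumerate}
\item[(a)] $\mathcal C^T\varphi$, for fixed $k$ and fixed bounded Borel $\varphi\ge0$. In particular, given two disjoint closed sets, some smooth $\Gamma\ge0$ that vanishes near the first and equals $1$ near the second has cost $0$.
\item[(b)] Any family $R_\eps\ge c>0$ that is bounded in $C^p(\mathsf G)$ for every $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $x_0=1$, conjugation invariance gives
\[
(\mathcal C^T\varphi)(U)=\int\varphi(x_T)\prod_{t=1}^Tk\bigl(x_t(U_tx_{t-1})^{-1}\bigr)\,dx_1\cdots dx_T .
\]
Include the integral over $x_T$ in the last weight, and apply Lemma \ref{cub} with $\rho=\eps^\gamma$ and $p$ large. This proves (a). The cutoff is obtained by taking $\varphi$ to be an indicator function and $k$ to have small support.

For (b), take $k$ supported within $\sigma=\eps^\gamma$ of the identity, with $\|k\|_{C^p}=O(\sigma^{-p-\dim\mathsf G})$. Then
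\[
\|(1-\mathcal C^T)\psi\|_{C^j}=O(\sigma\|\psi\|_{C^{j+1}}).
\]
Put $\varphi=\sum_{j<p}(1-\mathcal C^T)^jR_\eps$. We have $\varphi=R_\eps+O(\sigma)\ge0$ and $\mathcal C^T\varphi=R_\eps+O(\sigma^p)$. Now use Lemma \ref{cub} with $\rho=\sigma^2$. For large $p$ both errors are $O(\eps)$, and there are $O(\eps^{-2\gamma\dim\mathsf G})$ states.
\end{proof}

So the whole difficulty of the Born rule lies in its zeros, the dark fringes.

\section{A fast clock and interference}

\subsection{The double slit}

We now prove (\ref{r0}), which says that $\cos^2(\Delta/2)$ has cost $0$. Put $\Theta=\Delta-\pi$. Write $|y|_*$ for the distance from $y$ to $2\pi\mathbb Z$, and let $\ell(y)=\min(|y|_*^2,1)$.

Let $Y$ be a sum of $T$ independent copies of a symmetric variable with a smooth density, scaled so that $|Y|\le1/10$. Let $v$ be the variance of $Y$. With independent copies $Y_j$, set $N=\sum_{j\ge0}2^{-j}Y_j$. Then $|N|\le1/5$, the variance of $N$ is $4v/3$, and $N$ has the law of $Y+N/2$ with independent summands. Define
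\begin{equation}
F(\Theta)=\E\,\ell(\Theta+N)-\tfrac43v .
\end{equation}
This function is smooth. It equals $|\Theta|_*^2$ for $|\Theta|_*\le4/5$, and elsewhere it is at least $(3/5)^2-4v/3>0$.

The property of the law of $N$ gives
\begin{equation}
F_1(\Theta):=F(\Theta)-\tfrac14F(2\Theta)=\E\,\varphi(\Theta+N/2),
\end{equation}
where
\[
\varphi(y)=\E\,\ell(y+Y)-v-\tfrac14\ell(2y).
\]
We claim that $\varphi\ge0$. For $|y|_*\le9/10$ the first two terms give $|y|_*^2$, which is at least $\ell(2y)/4$. Otherwise they give at least $(4/5)^2-1/100>1/4$.

The variable $N/2$ is a sum of $T$ independent, identically distributed variables with a smooth density. So $F_1$ has cost $0$ by Lemma \ref{free}(a). Iterating its definition gives
\begin{equation}\label{tele}
F(\Theta)=\sum_{j=0}^{J-1}4^{-j}F_1(2^j\Theta)+O(4^{-J}).
\end{equation}
The $j$th term is computed by the same model with all angles multiplied by $2^j$. Taking $J=\lceil\log_4(1/\eps)\rceil$ shows that $F$ has cost $0$. Finally, $\sin^2(\Theta/2)/F(\Theta)$ is smooth and strictly positive, so Lemma \ref{free}(b) proves (\ref{r0}).

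Equation (\ref{tele}) has a simple meaning. With weight $4^{-j}$ the clock runs $2^j$ times faster, and the rare fast clocks resolve the dark fringe.

\subsection{Two tracks in a $d$-level system}

We turn to the upper bound in (\ref{r1}). Write $U=U_T\cdots U_1$ and $s=|\langle f|U|i\rangle|^2$, and put
\[
h=\eps^{1/4}.
\]
Let $X$ be the manifold of ordered pairs $x=(u,v)$ of orthogonal rays in $\C^d$, with its invariant probability measure $dx$. Its real dimension is $D=4d-6$. We shall follow a point of $X$ with resolution $h$, which takes about $h^{-D}=\eps^{-(d-3/2)}$ states.

Fix a smooth $\chi\ge0$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Define
\begin{equation}
K(x',x)=c_h\,\chi\Bigl(\frac{2-|\langle u'|u\rangle|^2-|\langle v'|v\rangle|^2}{h^2}\Bigr),
\qquad\int K(x',x)\,dx'=1 .
\end{equation}
This kernel is invariant under $U(d)$, and its derivatives of order $p$ are $O(h^{-D-p})$.

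Two probability measures on $X$ supply the boundary conditions.
\begin{itemize}
\item Under $\lambda_i$, we have $u_0,v_0=(|i\rangle\pm|e\rangle)/\sqrt2$, where $|e\rangle$ is a uniform unit vector orthogonal to $|i\rangle$.
\item Under $\lambda_f$, a complex two-plane containing $|f\rangle$ is chosen uniformly, and $(u_T,v_T)$ is a uniform orthogonal pair in that plane.
\end{itemize}
The amplitude along the track $u$ is
\[
z_u=\langle f|u_T\rangle\prod_{t=1}^T\langle u_t|U_t|u_{t-1}\rangle\,\langle u_0|i\rangle ,
\]
and $z_v$ is defined in the same way. The delay $\Delta=\arg(z_u/z_v)$ depends only on the rays.

Let $G(\Delta)=\Gamma(\Delta)\cos^2(\Delta/2)$, where the cutoff $\Gamma$ of Lemma \ref{free}(a) vanishes near $0$ and equals $1$ near $\pi$. By section 4.1, $G$ has cost $0$. Let $\beta\ge0$ be smooth, supported in $[1/4,3/4]$ and equal to $1$ near $1/2$. The total weight of the two tracks is
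\begin{multline}\label{B}
\mathcal B=\int\lambda_i(dx_0)\,dx_1\cdots dx_{T-1}\,\lambda_f(dx_T)\\
\times\prod_{t=1}^TK(x_t,U_tx_{t-1})\;\beta\bigl(|\langle f|u_T\rangle|^2\bigr)\,G(\Delta).
\end{multline}

\begin{lemma}\label{cost}
$\mathcal B$ has cost $d-3/2$.
\end{lemma}

\begin{proof}
On the support of the integrand, every factor of $z_u$ and $z_v$ is bounded away from zero. Hence the integrand has $C^p$ norm $O(h^{-DT-p})$ in $x_1,\dots,x_{T-1}$. Apply Lemma \ref{cub} with $\rho=h\eps^\gamma$. The error $O(\eps^{\gamma p}h^{-DT})$ is $O(\eps)$ for large $p$, and there are $O(h^{-D}\eps^{-D\gamma})$ atoms.

Next choose representative vectors for the rays in a Borel way. Then $\Delta=\sum_t\theta_t$, where
\[
\theta_t=\arg\langle u_t|U_t|u_{t-1}\rangle-\arg\langle v_t|U_t|v_{t-1}\rangle ,
\]
and the boundary phases are included in $\theta_1$ and $\theta_T$. Each $\theta_t$ depends only on $x_{t-1}$, $x_t$ and $U_t$. Replace $G$ by a model of accuracy $\eps h^{DT}$ whose steps are these angles. This multiplies the number of states by $O(\eps^{-\gamma})$ and adds an error $O(\eps)$. The integrals over $x_0$ and $x_T$ become part of $w_1$ and $w_T$.
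\end{proof}

\subsection{The weight of the two tracks}

The tracks are known only to accuracy $h$. Their delay is nevertheless correct to order $h^2$, so that the weight at a dark fringe is only of order $h^4$.

\begin{lemma}\label{shape}
The weight (\ref{B}) is a function $\mathcal B_h(s)$ of $s$ alone. As $h\to0$ it converges in $C^\infty[0,1]$ to a function $\mathcal B_0$. Moreover,
\[
\mathcal B_0(0)=0,\qquad\mathcal B_0'(0)>0,\qquad\mathcal B_h(0)=O(h^4).
\]
\end{lemma}

\begin{proof}
The substitution $x_t\to U_t\cdots U_1x_t$ sets all steps equal to $1$ and replaces $|f\rangle$ by $|\phi\rangle=U^\dagger|f\rangle$. The measure $\lambda_i$ is invariant under unitaries that fix $|i\rangle$. So $\mathcal B$ is a continuous function of $s=|\langle\phi|i\rangle|^2$.

To find this function, let the ray $\phi$ be uniform. Then $s$ has density $(d-1)(1-s)^{d-2}$. The measure $d\phi\,\lambda_\phi(dx_T)$ is also obtained by drawing $x_T$ from $dx$ and then drawing $\phi$ uniformly in its plane. Indeed, both measures are invariant, both make $|\langle\phi|u_T\rangle|^2$ uniform on $[0,1]$, and $U(d)$ is transitive on each level set of this quantity. The variables $x_t$ therefore form a Markov chain with kernel $K$ and initial law $\lambda_i$.

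Along this chain, choose representatives with $\langle u_t|u_{t-1}\rangle>0$ and $\langle v_t|v_{t-1}\rangle>0$. Let $B_t$ be the $d\times2$ matrix with columns $u_t,v_t$. Then $\phi=B_T\xi$, where $\xi$ is an independent uniform point of $\mathbb{CP}^1$. The last two factors in (\ref{B}) become
\[
b(\xi)=\beta(|\xi_1|^2)\,G(\arg\xi_2-\arg\xi_1).
\]
This is a smooth function on $\mathbb{CP}^1$, and it vanishes near $\eta_0=(1,1)/\sqrt2$. Also
\[
s=|\langle\xi|\eta\rangle|^2,\qquad\eta=B_T^\dagger|i\rangle=W\eta_0,\qquad W=B_T^\dagger B_0 .
\]

We now estimate $W$. Since $B_t-B_{t-1}=O(h)$,
\[
W-1=\sum_t(B_t-B_{t-1})^\dagger B_0=\sum_t(B_t^\dagger B_{t-1}-1)+O(h^2).
\]
By our choice of phases, the diagonal entries on the right are $O(h^2)$. Furthermore,
\[
W+W^\dagger-2=-(B_T-B_0)^\dagger(B_T-B_0)=O(h^2).
\]
Consequently $\sqrt2\,\eta=(1+a,\,1-\bar a)+O(h^2)$ for some $a=O(h)$. The two components have the same argument to first order, so
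\begin{equation}\label{second}
|\eta|^2=1+O(h^2),\qquad\arg\eta_2-\arg\eta_1=O(h^2).
\end{equation}
All these estimates hold uniformly over paths.

For a unit vector $n\in\C^2$, let $b_n(y)$ be the mean of $b$ over the circle $|\langle\xi|n\rangle|^2=y$. Near $y=0$ it is a smooth even function of $\sqrt y$. By Whitney's theorem \cite{Wh} it is smooth in $y$, and it depends smoothly on $n$. For $n$ near $\eta_0$ it vanishes for $y$ above a fixed $y_0<1$, and we extend it by zero.

For uniform $\xi$, the variable $y$ is uniform on $[0,1]$. Integrating against test functions of $s$ thus gives, with $n=\eta/|\eta|$,
\begin{equation}\label{explicit}
(d-1)(1-s)^{d-2}\,\mathcal B_h(s)=\E\Bigl[|\eta|^{-2}\,b_n\bigl(s/|\eta|^2\bigr)\Bigr].
\end{equation}
The right side vanishes in a fixed neighborhood of $s=1$. It converges in $C^\infty$ to $b_{\eta_0}(s)$, because $\eta\to\eta_0$ uniformly.

To expand $b_{\eta_0}$, put $\xi=\sqrt y\,e^{\ii\alpha}\eta_0+\sqrt{1-y}\,(1,-1)/\sqrt2$. Then $b=y\sin^2\alpha+o(y)$, so $b_{\eta_0}(y)=y/2+o(y)$. This proves the claims about $\mathcal B_0$.

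Finally, $b_n(0)$ is the value of $b$ at the ray orthogonal to $\eta$. By (\ref{second}), the delay there is $\pi+O(h^2)$. Since $G$ has a double zero at $\pi$, we get $b_n(0)=O(h^4)$.
\end{proof}

\subsection{Correcting the weight to the Born rule}

Choose $s_0\in(0,1)$ so that $\mathcal B_h'$ is bounded below by a positive constant on $[0,s_0]$ for all small $h$. By Lemma \ref{free}(a), there is a smooth $\Gamma_1(U)\ge0$ of cost $0$ that vanishes near $\{s=0\}$ and equals $1$ on $\{s\ge s_0\}$. Define
\begin{equation}
R_\eps(U)=\frac{s}{\mathcal B_h(s)-\mathcal B_h(0)+\Gamma_1(U)} .
\end{equation}
Near $s=0$ this equals $1/\int_0^1\mathcal B_h'(rs)\,dr$. Away from $s=0$ the denominator is bounded below uniformly, because $\mathcal B_h\ge0$ and $\mathcal B_h(0)\to0$. Hence $R_\eps$ satisfies the hypotheses of Lemma \ref{free}(b).

By Lemma \ref{cost}, the function $R_\eps\,(\mathcal B_h+\Gamma_1)$ has cost $d-3/2$. By Lemma \ref{shape},
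\[
R_\eps\,(\mathcal B_h+\Gamma_1)=s+R_\eps\,\mathcal B_h(0)=s+O(\eps).
\]
This proves the upper bound in (\ref{r1}).

\section{Fewer states do not suffice}

Put $\kappa=d-3/2$ for a real action and $\kappa=d-1$ for a complex action. We show that each random step smooths by $\kappa$ derivatives, and that smooth nonnegative factors cannot produce a dark fringe.

\subsection{One step smooths}

For a real action, draw the steps from Haar measure and consider densities on $\mathbb{CP}^{d-1}$. For a complex action, draw them uniformly from the matrices whose singular values lie in $[1/2,1]$. In that case consider densities on $\C^d$ supported in the shell $\Omega=\{2^{-T}\le|\psi|\le1\}$. Let $\mathcal L_w\nu$ be the density of $A\psi$ under the measure $w(A)\nu(\psi)\,dA\,d\psi$. We write $H^\sigma$ for the $L^2$ Sobolev spaces.

\begin{lemma}\label{smooth}
For $\sigma=0,\kappa,2\kappa,\dots$ we have
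$\|\mathcal L_w\nu\|_{H^{\sigma+\kappa}}\le C_\sigma\|w\|_2\,\|\nu\|_{H^\sigma}$.
\end{lemma}

\begin{proof}
\emph{Real action.} The space $L^2(\mathbb{CP}^{d-1})$ is the direct sum of irreducible representations $\pi_k$, $k\ge0$. Their Laplace eigenvalues are of order $k^2$, and their dimensions are
\[
D_k=\frac{2k+d-1}{d-1}\binom{k+d-2}{k}^2\asymp(1+k)^{2d-3}.
\]
By Schur orthogonality, $\|\int w(U)\pi_k(U)\,dU\|\le D_k^{-1/2}\|w\|_2$. This is the claim.

\emph{Complex action.} Extend $w$ by zero to all matrices. Up to a constant, the Fourier transform of $\mathcal L_w\nu$ at $\zeta$ is $\int\nu(\psi)\,\hat w(\zeta\psi^\dagger)\,d\psi$. The Cauchy--Schwarz inequality gives
\[
\|\mathcal L_w\nu\|_{H^{d-1}}^2\le C\|\nu\|_2^2\int|\hat w|^2\,d\mu ,
\]
where $\mu$ is the image of $(1+|\zeta|)^{2d-2}d\zeta\,d\psi$ on $\C^d\times\Omega$ under $(\zeta,\psi)\mapsto\zeta\psi^\dagger$.

The measure $\mu$ has uniformly bounded mass on unit balls. To see this, suppose $\|\zeta\psi^\dagger-B\|\le1$. Given $\psi$, the vector $\zeta$ lies in a ball of bounded radius, and $|\zeta|=O(1+\|B\|)$. Also $B$ has norm at most $1$ on $\psi^\perp$. So $\psi$ lies within angle $O(1/\|B\|)$ of the complex line spanned by a top right singular vector of $B$. Such $\psi$ fill a volume $O((1+\|B\|)^{-(2d-2)})$, which cancels the weight.

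Since $w$ has support in a fixed compact set, $\hat w=\hat w*\vartheta$ for a fixed Schwartz function $\vartheta$. Hence $|\hat w|^2\le C\,|\hat w|^2*|\vartheta|$, and so $\int|\hat w|^2d\mu\le C\|w\|_2^2$. This proves the case $\sigma=0$.

For larger $\sigma$, differentiate
\[
\mathcal L_w\nu(\psi)=\int w(A)\,|\det A|^{-2}\,\nu(A^{-1}\psi)\,dA .
\]
A derivative of order at most $\sigma$ is a finite sum of terms $\mathcal L_{wc}\,\partial^j\nu$ with bounded functions $c(A)$. The case $\sigma=0$ applies to each term.
\end{proof}

\subsection{Smooth factors cannot make a dark fringe}

We may assume $\kappa>7d/T$, since the lower bound is otherwise trivial. Put $n=\lfloor T/2\rfloor$. If $T$ is odd, fix the last step to be the identity and absorb it. Take a model of accuracy $\eps\le1$ and cut it in the middle:
\[
Z=\sum_{q=1}^M\alpha_q(A_1,\dots,A_n)\,\alpha'_q(A_{n+1},\dots,A_{2n}).
\]
Every term lies between $0$ and $2$. After discarding zero terms and rescaling, we may assume $0\le\alpha_q,\alpha_q'\le\sqrt2$.

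Let $\nu_q$ be the density of $\psi=A_n\cdots A_1|i\rangle$ under random steps weighted by $\alpha_q$. Let $\nu'_q$ be the density of $\phi=A_{n+1}^\dagger\cdots A_{2n}^\dagger|f\rangle$ weighted by $\alpha_q'$.

The function $\alpha_q$ is a sum of at most $M^{n-1}$ nonnegative products $W_\lambda=\prod_{t\le n}w_t$. For one such product, the first step gives a density of $L^2$ norm $O(\|w_1\|_2)$. Lemma \ref{smooth} applies to the other $n-1$ steps, and $\prod_t\|w_t\|_2=\|W_\lambda\|_2$. Therefore
\begin{equation}\label{sob}
\|\nu_q\|_{H^{(n-1)\kappa}}\le C\sum_\lambda\|W_\lambda\|_2
\le CM^{(n-1)/2}\Bigl(\sum_\lambda\|W_\lambda\|_2^2\Bigr)^{1/2}\le CM^{(n-1)/2}.
\end{equation}
The last step uses positivity, in the form $\sum_\lambda W_\lambda^2\le\alpha_q^2$. The same bound holds for $\nu'_q$.

Let $m$ be the largest integer below $(n-1)\kappa-d$. Since $\kappa\le d-1$,
\begin{equation}\label{expo}
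\frac{m-2}{n+1}\ge\kappa-\frac{3d+1}{n+1}\ge\kappa-\frac{7d}{T}>0 .
\end{equation}
By Sobolev embedding, (\ref{sob}) also bounds the $C^m$ norms.

Without weights, $\psi$ and $\phi$ have the same density. It is unitarily invariant, and it is continuous by the same estimates. So it equals a constant $p_0>0$ on some sphere of radius $r_0$. For a real action, $p_0=r_0=1$. With orthonormal vectors $e_1,e_2$, put
\begin{align*}
a_q(\theta)&=p_0^{-1}\nu_q(r_0\cos\theta\,e_1+r_0\sin\theta\,e_2),\\
b_q(\theta)&=p_0^{-1}\nu'_q(-r_0\sin\theta\,e_1+r_0\cos\theta\,e_2).
\end{align*}
These functions take values in $[0,\sqrt2]$, and their $m$th derivatives are $O(M^{(n-1)/2})$. Averaging the accuracy condition at fixed $\psi$ and $\phi$, and using continuity, we obtain
\begin{equation}\label{fringe}
\bigl|\bar Z(\theta,\theta')-r_0^4\sin^2(\theta-\theta')\bigr|\le\eps,
\qquad\bar Z(\theta,\theta')=\sum_qa_q(\theta)b_q(\theta').
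\end{equation}

Take $2m-1$ equally spaced nodes $\theta_j$ in $[0,r]$. Lagrange interpolation at any $m$ of them gives
\[
\sup_{[0,r]}a_q\le\Lambda\max_{\text{chosen }j}a_q(\theta_j)+\delta,\qquad\delta=CM^{(n-1)/2}r^m ,
\]
where $\Lambda$ depends only on $m$. So $\Lambda a_q(\theta_j)\ge\sup a_q-\delta$ fails at no more than $m-1$ nodes. The same is true for $b_q$. Hence there is a node where both inequalities hold, and
\[
a_q(r)\,b_q(0)\le\Lambda^2\sum_ja_q(\theta_j)b_q(\theta_j)+3\delta .
\]
Summing over $q$ yields
\begin{equation}\label{harnack}
\bar Z(r,0)\le\Lambda^2\sum_j\bar Z(\theta_j,\theta_j)+CM^{(n+1)/2}r^m .
\end{equation}

By (\ref{fringe}), the left side is at least $r_0^4\sin^2r-\eps$, while the sum on the right is at most $(2m-1)\eps$. Choose $r$ to be a sufficiently large constant times $\sqrt\eps$. Then $\eps\le CM^{(n+1)/2}\eps^{m/2}$, that is,
\[
M\ge c\,\eps^{-(m-2)/(n+1)}.
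\]
Together with (\ref{expo}), this completes the proof of Theorem \ref{main}.

The argument has two immediate extensions.
\begin{itemize}
\item It needs only $|z|^2/L-\eps\le Z\le L(|z|^2+\eps)$ for a fixed $L$. It therefore covers probabilities defined by dividing $Z$ by a normalization that stays between two positive constants.
\item Inequality (\ref{harnack}) is linear in $Z$ and uses only that $Z$ is bounded. It therefore survives averaging over uniformly bounded models, so shared randomness does not help a Markov model. In particular, no finite messages simulate exactly a qubit that passes through $29$ successive unitaries, in contrast with \cite{TB}.
\end{itemize}

\section{The weak value as an ordinary average}

Take a model of accuracy $\eps$ for the complex action. Fix an operator $O$ with $\|O\|\le1$, a time $t$ and a coupling $0<g\le1$. Add to the history a clock hand $\omega\in\{1,\ii,-1,-\ii\}$ at time $t$, and let the weight of that step be
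\[
w_t\bigl(q_{t-1},q_t;\tfrac12(1+g\bar\omega O)A_t\bigr).
\]
The action is still real and local in time. Let $\langle\cdot\rangle_P$ denote the average under the normalized positive weight of $(q,\omega)$.

\begin{corollary}
If $|z|^2\ge8\eps$, then
\begin{equation}
\Bigl|\langle\omega\rangle_P-\frac{g\,O_w}{1+g^2|O_w|^2}\Bigr|\le\frac{12\,\eps}{|z|^2}.
\end{equation}
Thus $\langle\omega\rangle_P/g\to O_w$ as $g\to0$ and $\eps/g\to0$.
\end{corollary}

\begin{proof}
The total weight with hand $\omega$ is within $\eps$ of $\frac14|z|^2|1+g\bar\omega O_w|^2$. These four numbers sum to $|z|^2(1+g^2|O_w|^2)$. Their sum with coefficients $\omega$ is $|z|^2gO_w$. Each sum has error at most $4\eps$, and their ratio has modulus at most $1/2$. The model's denominator is at least $|z|^2/2$, which gives the bound.
\end{proof}

For a real action and Hermitian $O$, insert the unitary $e^{-\ii g\omega O}$ with $\omega=\pm1$ instead. The smaller model of section 4 then gives, for fixed $z\ne0$,
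\[
\langle\omega\rangle_P=2g\,\mathrm{Im}\,O_w+O(g^2+\eps).
\]
The real part can be read from a pointer that is included in the quantum system.

\section{Discussion}

A real action that is local in time can reproduce interference and weak values, with no phase inserted in the weight. The clock proposed in \cite{NN} is very economical for the double slit. For a general real action, two tracks and a clock attain the optimal exponent for long histories. For a complex action, no positive model improves on the exponent of state-vector storage in that limit.

Our construction uses the future. The plane of the two tracks is chosen at the start, and only the final weight selects planes that contain $|f\rangle$. Its $\eps^{-(d-3/2)}$ states correspond to $2d-3$ coordinates resolved to $\sqrt\eps$, instead of $2d-2$. This is in the spirit of Montina's suggestion \cite{M2}. It does not conflict with his theorem \cite{M1}, which concerns exact Markov models.

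The results have definite limits. We take $\eps\to0$ at fixed $d$ and $T$, and the constants may grow rapidly with both. At finite $T$ a gap of $7d/T$ remains in the exponents. The lower bounds do not cover normalizations that vary without bound as the fields change. We impose no locality in space, and we do not address the cosmological suggestions of \cite{NN}.

Finally, our actions are designed for their purpose. We have not shown that a generic action gives quantum mechanics. Theorem \ref{main} does put a condition on any such derivation. With a fixed finite set of states and bounded normalization, the Born rule must fail by a definite amount for some sufficiently long sequence of steps.

\end{document}
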